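# Testing a stationary time series for Gaussianity without assumptions on its dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dueck, Edelmann, Gneiting and Richards (*Bernoulli* **20** (2014) 2305–2330) compared the affinely invariant distance correlation functions of wind time series with the values implied by Gaussianity, and suggested turning this comparison into a test. The obstacle is that the null hypothesis contains an arbitrary spectral measure. We use random all-pass filters to construct surrogate series that calibrate any statistic in finite samples, uniformly over all stationary Gaussian processes. We prove that the surrogates of every ergodic process with finite variance and continuous spectrum are asymptotically Gaussian. We then obtain a test that has level $\alpha$ at every sample size and is consistent against every stationary ergodic process, without mixing or moment conditions, unless the increments are a Gaussian process plus an almost periodic one. No test can remove this exception. For bounded spectral densities, the calibration loses no local power against an oracle that knows the null distribution. As an application, we give simultaneous bands for affinely invariant auto and cross distance correlation functions.

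## 1. Introduction

The distance correlation $\mathcal R(X,Y)$ of Székely, Rizzo and Bakirov [21] is a measure of dependence between random vectors that vanishes only under independence. Dueck *et al.* [9] studied its affinely invariant version,
$$\widetilde{\mathcal R}(X,Y)=\mathcal R\bigl(\Sigma_X^{-1/2}X,\Sigma_Y^{-1/2}Y\bigr),$$
and expressed it, for jointly normal vectors, in terms of the canonical correlations. Following Zhou [23], they computed the auto and cross distance correlation functions of wind data. These lay above the values for a Gaussian process with the same covariances. They left open whether such a gap is significant, and proposed developing bootstrap tests for Gaussianity.

Behind this proposal is a basic question. Given one stretch of a stationary time series, and no knowledge of its dependence, can one test whether it is Gaussian? Tests have been given by Epps [10], Lobato and Velasco [12], Nieto-Reyes, Cuesta-Albertos and Gamboa [14], and Psaradakis and Vávra [17], among others. Their calibration is asymptotic and requires summability conditions or a linear structure. The limit theory for distance correlation functions likewise requires weak dependence (Zhou [23], Davis *et al.* [8]). Strong dependence can produce entirely spurious distance correlations (Zhu and Xie [24]).

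A widely used alternative is the surrogate data method of Theiler *et al.* [22], extended to vectors by Prichard and Theiler [16], which randomizes the phases of the discrete Fourier transform. It is exact for *circular* Gaussian processes (Chan [6], Mammen and Nandi [13]). For ordinary stationary processes it is not: the jump between the two ends of the sample is spread over the surrogates and can cause false rejections (Schreiber and Schmitz [19]).

We answer the question in three parts.

1. **Level.** Any statistic can be calibrated with an error of order $n^{-c}$, for any prescribed $c$, uniformly over all stationary Gaussian processes. Only $O(\log^4n)$ of the $n$ observations are discarded. Long memory and singular spectra are allowed.
2. **Consistency.** There is a test of level $\alpha$ for every $n$ that is consistent against every stationary ergodic process whose increments are not Gaussian plus almost periodic. This exception is unavoidable.
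3. **Local power.** For bounded spectral densities, the calibrated test is asymptotically equivalent to the test that uses the true null distribution.

To our knowledge, no earlier test combines a finite-sample level over all stationary Gaussian processes with consistency under ergodicity alone.

Several ingredients have precedents. It is classical that all-pass filters preserve stationary Gaussian laws. Our resampling scheme is the parallel method of Besag and Clifford [3], and we measure its error by the distance to exchangeability, as do Barber and Janson [2]. Harris [11] used pure delays for finite-sample tests of independence between time series. Asymptotic normality of filtered or phase-randomized series goes back to Rosenblatt [18] and to Braun and Kulperger [5]. Our main technical result is a central limit theorem of this kind that requires no mixing.

Section 2 constructs the surrogates and bounds the level, and Section 3 proves the central limit theorem. Section 4 treats consistency, its limits, and local power. Section 5 returns to distance correlation functions, and Section 6 concludes.

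## 2. Surrogate series and their finite-sample distribution

Let $X=(X_t)_{t\in\mathbb Z}$ be a strictly stationary process in $\mathbb R^d$, of which we observe $X_1,\dots,X_n$. The *null hypothesis* is that $X$ is Gaussian, with arbitrary mean and covariance function. When the variance is finite, we write $X_t=\mu+\int e^{it\omega}Z(d\omega)$ for the spectral representation. The spectrum is *continuous* if the spectral measure has no atoms.

A *filter* is a summable real sequence $(h_s)$, which we identify with its transfer function $H(\omega)=\sum_sh_se^{is\omega}$. It acts on each coordinate by $(HX)_t=\sum_sh_sX_{t+s}$. Multiplying transfer functions composes filters, and $\overline H$ is the time reversal of $H$. We call $H$ an *$(L,\varepsilon)$-all-pass filter* if
$$h_s=0\ \text{ for }|s|>L,\qquad H(0)=1,\qquad \sup_\omega\bigl||H(\omega)|^2-1\bigr|\le\varepsilon .$$

Let $4L<n$ and $0<\varepsilon\le1/2$. Let $H_0,\dots,H_M$ be exchangeable random $(L,\varepsilon)$-all-pass filters, independent of $X$. From the data we can compute the following series of length $m=n-4L$:
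$$X^{(i)}=\bigl((H_i\overline H_0X)_t\bigr)_{2L<t\le n-2L},\qquad i=0,\dots,M. \tag{2.1}$$
The series $X^{(0)}$ is the data passed through the filter $|H_0|^2=1+O(\varepsilon)$, and it serves as the observed series. The others are the *surrogates*. For a real-valued statistic $T$, put $T_i=T(X^{(i)})$ and
$$\hat p=\frac{1+\#\{i\ge1:T_i\ge T_0\}}{M+1}. \tag{2.2}$$

**Theorem 2.1.** *For every stationary Gaussian process $X$, the law of $(X^{(0)},\dots,X^{(M)})$ is within total variation distance*
$$\delta=\tfrac12\varepsilon\sqrt{nd}$$
*of an exchangeable law. Hence $P(\hat p\le\alpha)\le\alpha+\delta$ for every statistic $T$ and every $\alpha\in(0,1)$. If ties are broken at random, then $P(\hat p\le\alpha)$ is within $\delta$ of $\lfloor\alpha(M+1)\rfloor/(M+1)$.*

*Proof.* Let $W$ and $W'$ be the restrictions of $\overline H_0X$ and $X$, respectively, to $L<t\le n-L$. Then $X^{(i)}=H_iW$. Since $W'$ is independent of the filters, the sequence $(H_iW')_{0\le i\le M}$ is exchangeable. It therefore suffices to show that, given the filters, the laws of $W$ and $W'$ are within distance $\delta$.

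Both laws are normal, and their means agree because $H_0(0)=1$. Filtering multiplies the spectral measure by $|H_0|^2$. Hence the covariance matrices $\Gamma$ of $W$ and $\Gamma'$ of $W'$ satisfy
$$(1-\varepsilon)\Gamma'\le\Gamma\le(1+\varepsilon)\Gamma'$$
in the Loewner ordering. In particular, the two laws have the same support.

On this support, the eigenvalues $\lambda_j$ of $\Gamma$ relative to $\Gamma'$ lie in $[1-\varepsilon,1+\varepsilon]$. The Kullback–Leibler divergence is thus
$$\tfrac12\sum_j(\lambda_j-1-\log\lambda_j)\le\tfrac12nd\,\varepsilon^2,$$
and Pinsker's inequality gives the bound $\delta$. The assertions about $\hat p$ hold with $\delta=0$ under an exchangeable law, so they hold as stated. $\square$

The filters commute with the maps $X_t\mapsto a+AX_t$. Thus $\hat p$ is affinely invariant whenever $T$ is.

To obtain power, we need filters that destroy non-Gaussian structure. We give each narrow frequency band its own random phase and its own random delay. Fix integers $2\le B\le D\le R$ and put $\Delta=\pi/B$. Draw $\xi$ uniformly from $[0,1)$, once for all filters, and define the bands
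$$I_b=\bigl((b-1+\xi)\Delta,\ (b+\xi)\Delta\bigr),\qquad b=1,\dots,B-1,$$
with midpoints $\omega_b$. Each filter is then generated independently, as follows.

1. Draw independent phases $\theta_b$, uniform on $[-\pi,\pi]$, and delays $\ell_b$, uniform on $\{1,\dots,D\}$.
2. Let $\psi$ be the odd $2\pi$-periodic function that equals $\theta_b+\ell_b(\omega-\omega_b)$ on $I_b$ and vanishes elsewhere on $[0,\pi]$. Then $|\psi|\le A:=\pi+\pi D/(2B)$.
3. Let $\varphi$ be the Fejér mean of $\psi$ of order $R$, and put $U=e^{i\varphi}$. This is a real filter with $|U|=1$ and $U(0)=1$.
4. Obtain $H$ by deleting the coefficients of $U$ at lags $|s|>L$ and adding their sum to the coefficient at lag zero, where
$$L=\bigl\lceil R\,(3A+\log(10R/\varepsilon))\bigr\rceil .$$

**Lemma 2.2.** *The filter $H$ is $(L,\varepsilon)$-all-pass, and $|H-U|\le\varepsilon$. If $\omega\in I_b$ is at distance at least $\kappa\Delta$ from both endpoints of $I_b$, then*
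$$|U(\omega)-e^{i\psi(\omega)}|\le\frac{10D}{\kappa R}. \tag{2.3}$$

*Proof.* The trigonometric polynomial $\varphi$ has degree less than $R$ and is bounded by $A$. By the maximum principle, $|\varphi(\omega\pm i/R)|\le eA$. Shifting the contour shows that the coefficients of $U$ satisfy $|u_s|\le e^{3A-|s|/R}$. Therefore
$$\sum_{|s|>L}|u_s|\le2Re^{3A-L/R}\le\varepsilon/5 .$$
It follows that $|H-U|\le2\varepsilon/5$ and $\bigl||H|^2-1\bigr|\le\varepsilon$, while $H(0)=1$ by construction.

The Fejér kernel is symmetric and has mass at most $\pi/(Rr)$ outside $[-r,r]$. Since $\psi$ is affine within distance $r=\kappa\Delta$ of $\omega$, we get $|\varphi(\omega)-\psi(\omega)|\le2AB/(\kappa R)$. This implies (2.3), because $AB\le3\pi D/2$. $\square$

From now on we use these filters, and we assume that, as $n\to\infty$,
$$B\to\infty,\quad D/B\to\infty,\quad R/D\to\infty,\quad L/n\to0,\quad \varepsilon\sqrt n\to0. \tag{2.4}$$
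For example, $B=\lceil\log n\rceil$, $D=B^2$, $R=B^3$ and $\varepsilon=n^{-c-1/2}$ give $L=O(\log^4n)$ and $\delta=\frac12\sqrt d\,n^{-c}$.

## 3. The surrogates of a non-Gaussian process

We shall use the mean ergodic theorem in the following form. Let $(g_s)$ be stationary, ergodic and integrable. If weights $w_s$, depending on $n$, satisfy $\sum_s|w_s|=O(1)$ and $\sum_s|w_{s+1}-w_s|\to0$, then
$$\mathbb E\Bigl|\sum_sw_s(g_s-\mathbb Eg_0)\Bigr|\to0. \tag{3.1}$$
This follows by replacing $g_s$ with its average over a long fixed window.

**Theorem 3.1.** *Suppose that $X$ is stationary and ergodic, with finite variance and continuous spectrum. Let $G$ be the Gaussian process with the same mean and covariance function. Then the finite-dimensional distributions of $H_1\overline H_0X$, under the joint law of the data and the filters, converge to those of $G$.*

*Proof.* By Lemma 2.2, we may replace $H_1\overline H_0$ with $V=U_1\overline U_0$, at a cost of $O(\varepsilon)$ in $L^2$. Filters commute with finite linear combinations of shifts and coordinates. By the Cramér–Wold device, it is therefore enough to prove that
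$$(Vy)_0\Rightarrow\mathcal N(0,\sigma^2)$$
for every centered, real, stationary ergodic process $y$ with variance $\sigma^2$ and atomless spectral measure $F$. Write $y_t=\int e^{it\omega}Z(d\omega)$ and $\gamma(j)=\mathbb Ey_0y_j$.

*Step 1: Reduction to a sum over bands.* Fix $\kappa\in(0,1/4)$. Choose a smooth even function $\chi\colon\mathbb R\to[0,1]$ that equals one on $[-\frac12+2\kappa,\frac12-2\kappa]$ and vanishes outside $[-\frac12+\kappa,\frac12-\kappa]$. Constants $C$ may depend on $\chi$. Define
$$y^b_t=\int\chi\Bigl(\frac{\omega-\omega_b}{\Delta}\Bigr)e^{it\omega}Z(d\omega)=\sum_sp_se^{-is\omega_b}y_{t+s},\qquad y^{-b}_t=\overline{y^b_t}.$$
Here $p_s=\Delta\check\chi(s\Delta)$, where $\check\chi(x)=(2\pi)^{-1}\int\chi(u)e^{-ixu}\,du$ is a Schwartz function. Consequently,
$$\sum_s|p_s|\le C,\qquad\sum_s|p_{s+1}-p_s|\le C\Delta,\qquad\max_r\sum_{s\equiv r\ (\mathrm{mod}\ 2B)}|p_s|\le C\Delta. \tag{3.2}$$

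Call the points of $I_b$ at distance at least $2\kappa\Delta$ from its endpoints the *plateau* of $I_b$. By (2.3) and (2.4), uniformly on the plateaus,
$$V(\omega)=e^{i(\theta_b+\ell_b\omega)}+o(1).$$
In this formula, $\ell_b$ now denotes the difference of the delays of the two filters, and all constant terms have been absorbed into $\theta_b$. Given $\xi$, the variables $\theta_b$ and $\ell_b$ are mutually independent. Each $\theta_b$ is uniform modulo $2\pi$, and the law $\nu$ of $\ell_b$ satisfies
$$\sum_\ell|\nu(\ell+1)-\nu(\ell)|\le2/D. \tag{3.3}$$

Because $\xi$ is uniform, a fixed $\omega\in[\Delta,\pi-\Delta]$ lies outside the plateaus with probability $4\kappa$. The $F$-measure of the $\Delta$-neighborhoods of $0$ and $\pi$ tends to zero. Put
$$S=\sum_{b=1}^{B-1}2\operatorname{Re}\bigl(e^{i\theta_b}y^b_{\ell_b}\bigr),\qquad\tilde y_t=\sum_{0<|b|<B}y_t^b .$$
The spectral isometry then gives
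$$\limsup\mathbb E|(Vy)_0-S|^2\le16\kappa\sigma^2,\qquad\limsup\mathbb E|y_0-\tilde y_0|^2\le4\kappa\sigma^2. \tag{3.4}$$
Given $y$ and $\xi$, the summands of $S$ are independent and centered, and the variance of $S$ is
$$v=\sum_\ell\nu(\ell)\sum_{0<|b|<B}|y^b_\ell|^2 .$$

*Step 2: The Lindeberg condition.* Put $Q=\sum_{b=1}^{B-1}|y_0^b|^2$. By stationarity, the conditional Lindeberg sum at threshold $\eta>0$ has expectation at most
$$4\,\mathbb E\bigl[Q\,\mathbf 1\{2\max_b|y_0^b|>\eta\}\bigr]. \tag{3.5}$$
The midpoints $\omega_b$ belong to a grid of $2B$ equally spaced points on the circle. Parseval's identity on this grid, the Cauchy–Schwarz inequality and (3.2) give
$$Q\le2B\sum_{r\ (\mathrm{mod}\ 2B)}\Bigl(\sum_{s\equiv r}|p_sy_s|\Bigr)^2\le C\sum_s|p_s|\,y_s^2 .$$
Thus $Q$ is uniformly integrable as $n$ varies.

We bound $\max_b|y_0^b|$ by van der Corput's argument, as in the uniform Wiener–Wintner theorem (Bourgain [4]). Fix $J$. In the sum $\sum_sp_se^{-is\omega}y_s$, shift the index by $j\in\{1,\dots,J\}$ and replace $p_{s+j}$ with $p_s$. The error is bounded, uniformly in $\omega$, by a variable with mean $O(J\Delta)$. Averaging over $j$ and applying the Cauchy–Schwarz inequality, we find
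$$\mathbb E\sup_\omega\Bigl|\sum_sp_se^{-is\omega}y_s\Bigr|\le O(J\Delta)+C\Bigl(\frac1{J^2}\sum_{j,l=1}^J\mathbb E\Bigl|\sum_s|p_s|\,y_{s+j}y_{s+l}\Bigr|\Bigr)^{1/2}.$$
By (3.1), the upper limit of the right-hand side is at most $C\bigl(J^{-2}\sum_{j,l}|\gamma(j-l)|\bigr)^{1/2}$. Since $F$ has no atoms, Wiener's lemma shows that this tends to zero as $J\to\infty$. Hence $\max_b|y_0^b|\to0$ in probability, and (3.5) tends to zero.

*Step 3: The conditional variance.* Let
$$c_t=\tilde y_t^2-\sum_{0<|b|<B}|y_t^b|^2$$
be the sum of the products between distinct bands. Given $\xi$, this process is stationary and $\mathbb E|c_0|\le2\sigma^2$. We show that the random delays average it out.

Choose a nonzero Schwartz function $g$ whose Fourier transform is supported in $[-\kappa,\kappa]$. Let $k_s$ be proportional to $|g(s\Delta)|^2$, with $\sum_sk_s=1$. Then $\sum_s|s|k_s=O(B)$.

By Poisson summation, $\widehat g_\Delta(\lambda)=\sum_sg(s\Delta)e^{is\lambda}$ is supported within $\kappa\Delta$ of $2\pi\mathbb Z$. The sequence $s\mapsto g(s\Delta)y^b_{t+s}$ is almost surely summable, and for $b>0$ its Fourier series is
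$$\sum_sg(s\Delta)\,y^b_{t+s}\,e^{-is\omega}=\int\widehat g_\Delta(\lambda-\omega)\,\chi\Bigl(\frac{\lambda-\omega_b}\Delta\Bigr)e^{it\lambda}Z(d\lambda).$$
This vanishes for $\omega$ outside the closure of $I_b$. The same holds for $-b$ with the band $-I_b$.

The bands are disjoint, so these sequences are pairwise orthogonal in $\ell^2(\mathbb Z)$. It follows that $\sum_sk_sc_{t+s}=0$ almost surely for every $t$. Using (3.3), we obtain
$$\mathbb E\Bigl|\sum_\ell\nu(\ell)c_\ell\Bigr|=\mathbb E\Bigl|\sum_\ell(\nu-\nu*k)(\ell)\,c_\ell\Bigr|\le\frac{4\sigma^2}D\sum_s|s|k_s=O(B/D)\to0 .$$
Furthermore, $\sum_\ell\nu(\ell)y_\ell^2\to\sigma^2$ in $L^1$ by (3.1), and (3.4) gives $\limsup\mathbb E|\tilde y_0^2-y_0^2|\le4\sqrt\kappa\,\sigma^2$. Therefore
$$\limsup\mathbb E|v-\sigma^2|\le4\sqrt\kappa\,\sigma^2. \tag{3.6}$$

*Step 4: Conclusion.* The variance $v$ is bounded in $L^1$. By Step 2 and Lindeberg's theorem, $\mathbb E[e^{iuS}\mid y,\xi]-e^{-u^2v/2}\to0$ in probability for every real $u$. Combining this with (3.4) and (3.6),
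$$\limsup\bigl|\mathbb Ee^{iu(Vy)_0}-e^{-u^2\sigma^2/2}\bigr|\le\sqrt\kappa\,\bigl(4|u|\sigma+2u^2\sigma^2\bigr).$$
The left-hand side does not depend on $\kappa$, so it is zero. $\square$

In particular, among ergodic processes with finite variance and continuous spectrum, only the Gaussian ones are invariant in law under all filters with $|U|=1$ and $U(0)=1$.

Let $P_k$ and $P_k^G$ be the laws of $(X_1,\dots,X_k)$ and $(G_1,\dots,G_k)$. Let $\widehat P_k^{(i)}$ be the empirical law of the blocks of $k$ consecutive values of $X^{(i)}$.

**Corollary 3.2.** *Under the assumptions of Theorem 3.1, for every $k$,*
$$\widehat P^{(0)}_k\to P_k\qquad\text{and}\qquad\widehat P^{(1)}_k\to P_k^G$$
*in probability, in the quadratic Wasserstein distance $W_2$.*

*Proof.* The process $Y=H_1\overline H_0X$ is stationary, and its finite-dimensional distributions and second moments converge to those of $G$. Hence $|Y_0|^2$ is uniformly integrable. Let $f$ be continuous on $\mathbb R^{dk}$ with at most quadratic growth. Cutting the empirical average into stretches of fixed length $J$ gives
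$$\limsup\mathbb E\Bigl|\int f\,d\widehat P_k^{(1)}-\int f\,dP_k^G\Bigr|\le\mathbb E\Bigl|\frac1J\sum_{t=1}^Jf(G_t,\dots,G_{t+k-1})-\int f\,dP_k^G\Bigr| .$$
A stationary Gaussian process with continuous spectrum is weakly mixing, and so ergodic (Cornfeld, Fomin and Sinai [7], Chapter 14). The right-hand side thus tends to zero as $J\to\infty$. Convergence for all such $f$ implies convergence in $W_2$.

The same argument applies to $X^{(0)}$, with $X$ in place of $G$, because $(|H_0|^2X)_t-X_t\to0$ in $L^2$. $\square$

## 4. Limit theorems

We begin with a single affinely invariant statistic. Given a law $P$ on $(\mathbb R^d)^k$ with finite variance, let $\overline\Sigma$ be the average of the $k$ diagonal blocks of its covariance matrix. Apply $\overline\Sigma^{-1/2}$ to each of the $k$ components, and call the resulting vector $Y$. Let $N$ be normal with the mean and covariance of $Y$. With $Y,Y',N,N'$ independent and primes denoting copies, put
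$$\tau_k(P)=2\,\mathbb E|Y-N|-\mathbb E|Y-Y'|-\mathbb E|N-N'| .$$
If $\overline\Sigma$ is singular, put $\tau_k(P)=0$. This is the energy distance from normality (Székely and Rizzo [20]), and $0\le\tau_k\le2\sqrt{2dk}$. Where $\overline\Sigma$ is nonsingular, $\tau_k$ is $W_2$-continuous and vanishes exactly at normal laws.

**Theorem 4.1.** *Let $T_i=\sum_{k\le m}2^{-k}\tau_k(\widehat P_k^{(i)})$, and let $M\ge1/\alpha-1$, where $M$ may depend on $n$. Then $P(\hat p\le\alpha)\to1$ for every non-Gaussian stationary ergodic process with continuous spectrum and finite, nonsingular covariance matrix.*

*Proof.* By Corollary 3.2 and dominated convergence, $T_1\to0$ and $T_0\to\sum_k2^{-k}\tau_k(P_k)>0$ in probability. Hence $P(T_1\ge T_0)\to0$. By Markov's inequality,
$$P(\hat p>\alpha)\le\frac{M\,P(T_1\ge T_0)}{\lfloor\alpha(M+1)\rfloor}\le\frac2\alpha P(T_1\ge T_0)\to0.\qquad\square \tag{4.1}$$

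We next remove the assumptions on the spectrum and the moments. Write $\nabla X_t=X_{t+1}-X_t$. If $\nabla X$ has finite variance, its spectral representation splits it into three parts: its mean, a part $C$ with continuous spectrum, and an almost periodic part carried by the atoms. Let $\mathcal A$ be the class of stationary ergodic processes for which $\nabla X$ has finite variance and $C$ is Gaussian, possibly zero.

For a real random variable $y$, or an empirical law, put
$$\tau(y)=\bigl|\mathbb Ee^{i(y-\mathbb Ey)}-e^{-\operatorname{Var}(y)/2}\bigr| .$$
Each of the two terms is $1$-Lipschitz in $L^2$, so
$$|\tau(y+r)-\tau(y)|\le2(\mathbb Er^2)^{1/2}. \tag{4.2}$$

Enumerate the rational vectors of all dimensions $dk$, $k\ge1$, as $a_1,a_2,\dots$. For $a\in\mathbb R^{dk}$ and a series $x$, let $a\cdot x$ be the real series with terms $\langle a,(x_t,\dots,x_{t+k-1})\rangle$. Let $\hat p_j$ be the $p$-value (2.2) for the statistic that applies $\tau$ to the empirical law of $a_j\cdot\nabla x$. This statistic is set to zero if the series is too short.

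Put $\beta=\alpha/(6d)$. The *universal test* rejects if either of the following holds.

* **(i)** In some coordinate, the mean of the squared increments exceeds $\beta^{-3}$ times the square of the lower median of the absolute increments.
* **(ii)** We have $4L<n$, $\delta\le\alpha/4$, and $\hat p_j\le\alpha2^{-j-2}$ for some $j\ge1$.

Since $\hat p_j\ge1/(M+1)$, only finitely many $j$ need to be examined.

**Theorem 4.2.** *For every $n\ge2$ and every stationary Gaussian process, the universal test rejects with probability at most $\alpha$. If $M\to\infty$, its power tends to one against every stationary ergodic process that is not in $\mathcal A$.*

*Proof.* Under the null hypothesis, the increments of a given coordinate are centered normal with a common variance $s^2$. If $s=0$, this coordinate causes no rejection. Otherwise, Markov's inequality gives two bounds:

* the mean square exceeds $s^2/\beta$ with probability at most $\beta$;
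* at least half of the absolute increments are at most $\beta s$ with probability at most $2\beta$.

Outside these two events, the coordinate causes no rejection. So (i) has probability at most $3d\beta=\alpha/2$. Under an exchangeable law, the union bound gives probability at most $\alpha/4$ for (ii). By Theorem 2.1, its true probability is at most $\alpha/2$.

Now let $X\notin\mathcal A$ be ergodic. Suppose first that some coordinate of $\nabla X$ has infinite variance. Its mean square then diverges almost surely while its median stays bounded, so (i) eventually holds.

Otherwise $C$ is not Gaussian, and there is a real vector $a$ with $\tau(a\cdot C)=5\eta>0$. The indicator of the complement of the atoms can be approximated by even real trigonometric polynomials, in $L^2$ of the spectral measure of $a\cdot\nabla X$. Applying such a polynomial as a filter and then rounding the coefficients, we find an index $j$ with
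$$a_j\cdot\nabla X=\text{const}+a\cdot C+r,\qquad\mathbb Er_0^2<\eta^2 .$$
The processes $a\cdot C$ and $r$ are shift-equivariant functions of $X$, so they are stationary and ergodic.

For $i=0,1$, the filter $H_i\overline H_0$ has support in $[-2L,2L]$ and modulus at most $1+\varepsilon$. Hence, pathwise,
$$\sum_{2L<t\le n-2L}(H_i\overline H_0r)_t^2\le(1+\varepsilon)^2\sum_{t=1}^nr_t^2 .$$
By the ergodic theorem and $m/n\to1$, the empirical root mean square of the filtered remainder is eventually less than $\eta$. We now apply (4.2) to the empirical laws, and Corollary 3.2 to $a\cdot C$. The $j$th statistic then satisfies
$$T_0\ge3\eta-o_P(1),\qquad T_1\le2\eta+o_P(1).$$
Thus $\mathbb E\hat p_j\le1/(M+1)+P(T_1\ge T_0)\to0$, and (ii) holds with probability tending to one. $\square$

The exception in Theorem 4.2 is not a defect of the method. Let $G$ be a stationary Gaussian process with continuous spectrum, and let $\lambda_1,\dots,\lambda_J$ be distinct points of $(0,\pi)$. Let $(\zeta_1,\dots,\zeta_J)$ be independent of $G$ and uniformly distributed on the compact group generated by $(e^{i\lambda_1},\dots,e^{i\lambda_J})$. For $z=(z_1,\dots,z_J)\in(\mathbb C^d)^J$, put
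$$X_t^z=G_t+\sum_{j=1}^J\operatorname{Re}\bigl(z_j\zeta_je^{it\lambda_j}\bigr).$$

**Theorem 4.3.** *For $z\ne0$, the process $X^z$ is a non-Gaussian member of $\mathcal A$. For any sequence of tests of level $\alpha$, the set of $z$ such that the tests are consistent against $X^z$ has standard complex normal measure at most $\alpha$.*

*Proof.* The product of a weakly mixing system and an ergodic rotation is ergodic. So $X^z$ is ergodic, and it clearly lies in $\mathcal A$. It is not Gaussian, because a Gaussian process with a spectral atom is not ergodic.

If $z$ is standard complex normal, then so is $(z_j\zeta_j)_j$. The mixture of the laws of $X^z$ is then a stationary Gaussian law. The average power is therefore at most $\alpha$ for every $n$, and Fatou's lemma finishes the proof. $\square$

Finally, we show that validity over all spectra costs no local power at a regular null. Let $X$ be Gaussian with a bounded spectral density, and suppose that the block $\mathbf X_t=(X_t,\dots,X_{t+k-1})$ has a nonsingular covariance matrix. Consider a statistic that has, under this law, an expansion
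$$T(X_1,\dots,X_m)=\Psi(S_m)+o_P(1),\qquad S_m=\frac1{\sqrt m}\sum_{t=1}^{m-k+1}f(\mathbf X_t). \tag{4.3}$$
Here $f$ takes values in a separable Hilbert space, $\Psi$ is continuous, and $f(\mathbf X_0)$ is square integrable and orthogonal to all polynomials in $\mathbf X_0$ of degree at most two.

The orthogonality is what results from estimating the mean and covariance. For example, the delta method gives (4.3) for statistics based on sample cumulants of order three and higher. It does so also for the $L^2$ distance, with a Gaussian weight, between the empirical and the fitted normal characteristic functions.

**Theorem 4.4.** *In this setting, $S_m$ converges in law to a Gaussian element $S_\infty$. Suppose that $\Psi(S_\infty)$ has a continuous distribution function $\Lambda$ and that $M\to\infty$. Then*
$$\hat p=1-\Lambda\bigl(T(X_1,\dots,X_n)\bigr)+o_P(1),$$
*both under the given Gaussian law and under every contiguous sequence of alternatives.*

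*Proof.* We use two results on Gaussian chaos.

* If the covariances are square summable and $f$ is a polynomial in a fixed chaos of order at least two, then $S_m$ is asymptotically normal and its variance converges (the Breuer–Major theorem for vectors; Arcones [1], Theorem 4).
* If the coordinates of a random vector lie in chaoses of fixed orders, each coordinate is asymptotically normal, and the covariances converge, then the vector is asymptotically normal (the Peccati–Tudor theorem; Nourdin and Peccati [15], Theorem 6.2.3).

Let $\mathbf Y$ and $\mathbf Y'$ be jointly normal copies of $\mathbf X_0$ with largest canonical correlation $\rho$. By Mehler's formula, any two functions $f,\tilde f$ with the stated orthogonality satisfy
$$|\mathbb E\langle f(\mathbf Y),\tilde f(\mathbf Y')\rangle|\le\rho^3\|f\|_2\|\tilde f\|_2. \tag{4.4}$$
A bounded spectral density has square-summable covariances, so (4.4) gives $\mathbb E\|S_m\|^2\le C\|f\|_2^2$. We can therefore approximate $f$ by finite-dimensional polynomials with the same orthogonality, uniformly in $m$. This proves that $S_m\Rightarrow S_\infty$. The same bound shows that discarding $4L=o(n)$ observations changes $S_n$ by $o_P(1)$.

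Put $Y^{(i)}=U_i\overline U_0X$, so that $Y^{(0)}=X$. Given the filters, each $Y^{(i)}$ has exactly the law of $X$. As in the proof of Theorem 2.1, the law of $X^{(i)}$ is within $O(\varepsilon\sqrt n)$ in total variation of that of $m$ consecutive values of $X$. Hence (4.3) and the polynomial approximation apply to $X^{(i)}$ as well.

For polynomial $f$, Lemma 2.2 shows that $S_m(X^{(i)})-S_m(Y^{(i)})$ is $O(\varepsilon\sqrt m)$ in $L^1$. Consequently,
$$T_i=\Psi\bigl(S_m(Y^{(i)})\bigr)+o_P(1),\qquad T_0=T(X_1,\dots,X_n)+o_P(1).$$

We claim that $T_1$ and $T_2$ are asymptotically independent. Given the filters, the cross-covariances of $Y^{(1)}$ and $Y^{(2)}$ have the form
$$\Gamma(h)=\int V(\omega)e^{ih\omega}\phi(\omega)\,d\omega,$$
where $\phi$ is an entry of the spectral density and $V$ has the law of $U_1\overline U_0$. Parseval's identity gives $\sum_h|\Gamma(h)|^2\le C$.

By (2.3), we may replace $V$ with $e^{i(\theta_b+\ell_b\omega)}$ on each $I_b$, with the conjugate values on $-I_b$, and with zero elsewhere. This changes $\sup_h|\Gamma(h)|$ by $o(1)$. The positive frequencies then contribute $\sum_be^{i\theta_b}g_b(h+\ell_b)$, where $g_b(h)=\int_{I_b}e^{ih\omega}\phi(\omega)\,d\omega$. We have $|g_b|\le C\Delta$ and $\sum_{b,h}|g_b(h)|^2\le C$. Averaging first over the phases,
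$$\mathbb E\sum_h\Bigl|\sum_be^{i\theta_b}g_b(h+\ell_b)\Bigr|^4\le2\,\mathbb E\sum_h\Bigl(\sum_b|g_b(h+\ell_b)|^2\Bigr)^2=O(1/B).$$
The negative frequencies are treated in the same way. Hence $\sup_h|\Gamma(h)|\to0$ and $\sum_h|\Gamma(h)|^3\to0$ in probability.

By (4.4), for polynomial $f$, all conditional covariances between the chaos components of $S_m(Y^{(1)})$ and those of $S_m(Y^{(2)})$ tend to zero in probability. Apply the two quoted results conditionally on the filters, along subsequences. The claim follows for polynomial $f$, and then for general $f$ by approximation.

Given $X$, $\xi$ and $H_0$, the variables $T_1,\dots,T_M$ are independent with a common distribution function $\widehat\Lambda$. We have shown that $\mathbb E\widehat\Lambda(x)\to\Lambda(x)$ and $\mathbb E\widehat\Lambda(x)^2\to\Lambda(x)^2$. So $\widehat\Lambda\to\Lambda$ in probability, and the convergence is uniform because $\Lambda$ is continuous. Since $M\to\infty$, we obtain $\hat p=1-\Lambda(T_0)+o_P(1)$. Convergence in probability persists under contiguous alternatives. $\square$

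## 5. Bands for affinely invariant distance correlation functions

We now return to the comparison made by Dueck *et al.* [9]. Fix a finite set $\mathcal K$ of triples $(I,J,k)$, where $I$ and $J$ are sets of coordinates and $k$ is a lag. For each triple, let
$$\widetilde{\mathcal R}_{I,J}(k)=\widetilde{\mathcal R}\bigl(X_t^I,X_{t+k}^J\bigr).$$
Auto distance correlations correspond to $I=J$, and cross distance correlations to disjoint $I$ and $J$. Let $g_{I,J}(k)$ be the value that Corollaries 3.2 and 3.3 of [9] give for a normal law with the same covariances.

Write $\widetilde{\mathcal R}^{(i)}$ and $g^{(i)}$ for these quantities under the empirical law of $X^{(i)}$, taking both to be zero if a sample covariance matrix to be inverted is singular. Put
$$T_i=\max_{(I,J,k)\in\mathcal K}\bigl|\widetilde{\mathcal R}^{(i)}_{I,J}(k)-g^{(i)}_{I,J}(k)\bigr| .$$
Assume that $M\ge1/\alpha-1$, and let $w$ be the $\lfloor\alpha(M+1)\rfloor$th largest of $T_1,\dots,T_M$.

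**Corollary 5.1.** *For every stationary Gaussian process, with probability at least $1-\alpha-\delta$, the sample function $\widetilde{\mathcal R}^{(0)}$ lies in the band $g^{(0)}\pm w$ simultaneously on $\mathcal K$.*

*If $X$ is ergodic with continuous spectrum and finite, nonsingular covariance matrix, then $w\to0$ in probability. If, in addition, $\widetilde{\mathcal R}\ne g$ somewhere on $\mathcal K$, then the sample function leaves the band with probability tending to one.*

*Proof.* The sample function leaves the band exactly when $\hat p\le\alpha$, so the first assertion is Theorem 2.1.

Both $\widetilde{\mathcal R}$ and $g$ are $W_2$-continuous at laws with nonsingular marginal covariance matrices. By Corollary 3.2, $T_1\to0$ and $T_0\to\max_{\mathcal K}|\widetilde{\mathcal R}-g|$ in probability. Markov's inequality, applied as in (4.1), gives the remaining assertions. $\square$

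The wind series in [9] have a diurnal component. Theorem 4.3 explains why this needs care: a periodic component can make the distribution of a single record non-normal even when the record comes from a Gaussian process. The coverage in Corollary 5.1 holds for such processes too, although the band need not shrink.

## 6. Discussion

Gaussianity of a stationary time series can be tested at a guaranteed finite-sample level with no information about its dependence. Stationarity and ergodicity suffice for consistency, apart from an obstruction caused by almost periodic components that affects every test. Theorem 2.1 applies to any statistic, so it also calibrates the nonlinearity measures that are commonly used with Fourier surrogates.

The filters of Section 2 were chosen to keep the proof of Theorem 3.1 short. Our bound on their length is conservative, and we have not studied their numerical performance. Theorem 2.1 holds for any exchangeable family of filters, and $\varepsilon$ can be certified numerically, so shorter filters may be used without endangering the level. Its proof also extends unchanged to stationary Gaussian fields on a lattice, and to a nonconstant mean that all the filters and their time reversals leave fixed.

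Two questions remain open. Theorem 4.4 requires a bounded spectral density, so the local power under long memory is unknown, although the level and consistency results cover that case. It would also be valuable to have a finite-sample test for the wider hypothesis that $X$ is an unknown monotone transformation of a Gaussian process, which linear filters do not preserve.
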